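\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\a{\alpha}
\def\b{\beta}
\def\q{\mathbf q}
\def\p{\mathbf p}
\def\m{\mathbf m}
\def\e{\mathbf e}
\def\c{\mathbf c}
\def\z{\mathbf z}
\def\F{\mathbf F}
\def\W{\mathbf W}
\def\0{\mathbf 0}

\title[Symmetric positions force symmetric masses]{Mirror symmetric central configurations, nested regular polytopes and the masses of choreographies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Newtonian $n$-body problem in the plane or in space, we show that if the positions of a central configuration are symmetric in a mirror through the center of mass, then so are the masses. We then solve the inverse problem for nested regular polygons other than triangles, and for nested Platonic solids other than tetrahedra. Whatever the number of layers and their sizes, and with no hypothesis on the center of mass, the bodies of each layer have equal masses. We also answer Chenciner's question on choreographies with unequal masses, for every $n$, in the class of choreographies reversed by a reflection: there are none. The results hold in $\R^d$ for the potentials $r^{-\a}$ with $\a\ge d-2$.
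\end{abstract}

\maketitle

\section{introduction}

A central configuration of the $n$-body problem is one in which the acceleration of every body is the same multiple of its position relative to the center of mass. The \emph{inverse problem} fixes the positions and asks for all masses that make them central. Most explicit central configurations are symmetric, and they are found by giving equal masses to symmetric bodies. This choice is not always forced, since the equilateral triangle is central for arbitrary masses.

The same issue arises for periodic orbits. In a \emph{choreography} the bodies follow one closed curve with equal time lags. All known Newtonian examples have equal masses. Chenciner \cite{Che04} asked whether this is necessary, and the question is in the list of Albouy--Cabral--Santos \cite{ACS12}.

The aim of this paper is to derive the symmetry of the masses from that of the positions. We prove that a mirror symmetry of a central configuration passes to the masses whenever the center of mass lies on the mirror. For nested regular polytopes other than simplices we remove the condition on the center of mass, which settles the question of equal masses for any number of layers. We also prove that a choreography reversed by a reflection has equal masses. Chenciner's question without any symmetry assumption is not settled here.

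For a single regular polygon with at least four vertices, the equality of the masses is the theorem of Perko--Walter \cite{PW85} and Elmabsout \cite{Elm88}. See Wang \cite{Wan19} for homogeneous potentials and Ding--Wei--Zhang \cite{DWZ20} for a polygon with a central body. Nested polygons and polyhedra, with equal masses on each layer, were constructed by Moeckel--Sim\'o \cite{MS95}, Corbera--Delgado--Llibre \cite{CDL09} and Corbera--Llibre \cite{CL10}; see also Montaldi \cite{Mon15}. The converse for two polygons was studied by Zhang--Zhou \cite{ZZ03}, Wang--Li \cite{WL15} and Santos \cite{San19}. Santos also treated more than two polygons when the ratios of the radii are large enough, and later certain pairs of nested polyhedra \cite{San22}. To our knowledge, three or more layers of arbitrary sizes have remained open. For choreographies, the masses are known to be equal in the plane when $n\le5$ \cite{Che04}, and for the logarithmic potential (Celli \cite{Cel03}).

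For nested polygons, the idea of excluding modes by a sign comes from the proof by Yu--Zhu \cite{YZ19} that a regular polygonal equilibrium on a great circle has equal masses. They split the linear system for the masses into the modes of a circulant matrix. They never evaluate the sum attached to a mode: they take differences until a sign appears, and then compare with values of known sign. With several layers, each such sum becomes a matrix. We instead attach a quadratic form to each mirror and obtain the sign from reflection positivity. For the one mode that moves the center of mass, we differentiate the form and compare it with its value at the angle of the regular simplex. Reflection positivity of power kernels is classical \cite{FILS78,FL10}, and Kenneth--Klich \cite{KK06} proved an analogous sign theorem for the Casimir force between mirror images. We have not seen this tool applied to the inverse problem or to choreographies.

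\section{The $n$-body problem in $\R^d$ and main results}

We first fix the setting and record two elementary facts, and then state the theorems. Masses may be arbitrary real numbers.

\subsection{Central configurations and choreographies}

Throughout the paper,
\[ d\ge2,\qquad \a\ge d-2. \]
This covers the Newtonian case $\a=1$ in the plane and in space. It also covers the logarithmic case $\a=0$, $d=2$, whose central configurations are relative equilibria of point vortices.

Let $\q=(\q_1,\dots,\q_n)$ be a configuration of distinct points of $\R^d$. The \emph{field} of a vector $\mu\in\R^n$ is the list of vectors
\[ \F_i(\mu)=\sum_{j\ne i}\mu_j\frac{\q_j-\q_i}{|\q_j-\q_i|^{\a+2}},\qquad i=1,\dots,n. \]
It is linear in $\mu$. We say that $\mu$ has \emph{constant field} $\mathbf a$ if $\F_i(\mu)=\mathbf a$ for all $i$. The equations of motion for the masses $\m=(m_1,\dots,m_n)$ are $\ddot\q_i=\F_i(\m)$.

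\begin{definition}
The configuration $\q$ is \emph{central} for the masses $\m$, with multiplier $\lambda\in\R$ and center $\c\in\R^d$, if
\begin{equation}\label{equ:cc}
\F_i(\m)=-\lambda(\q_i-\c),\qquad i=1,\dots,n.
\end{equation}
\end{definition}

For positive masses, $\lambda>0$ and $\c$ is the center of mass.

A \emph{symmetry} of $\q$ is an orthogonal map $g$ that permutes the points $\q_i$. We write $g\q_i=\q_{g(i)}$ and let $g$ act on $\R^n$ by $(g\mu)_{g(i)}=\mu_i$. A \emph{reflection} is always a reflection in a hyperplane, called its \emph{mirror}. Since the field is invariant under translations, any given mirror may be assumed to contain the origin.

\begin{proposition}\label{prop:cov}
Let $g$ be a symmetry of $\q$. If $\mu$ has constant field $\mathbf a$, then $g\mu$ has constant field $g\mathbf a$. If \eqref{equ:cc} holds for $(\m,\lambda,\c)$, then it holds for $(g\m,\lambda,g\c)$.
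\end{proposition}

\begin{proof}
Changing the index of summation gives $\F_{g(i)}(g\mu)=g\F_i(\mu)$. Both statements follow.
\end{proof}

\begin{definition}
A \emph{choreography} is a collision-free solution of the form $\q_j(t)=\gamma(t+j)$, where $\gamma:\R\to\R^d$ has period $n$ and the indices are taken modulo $n$. It is \emph{reversed by a reflection} $R$ if $R\gamma(t_0+t)=\gamma(t_0-t)$ for some $t_0$ and all $t$.
\end{definition}

The next observation is Chenciner's \cite{Che04}.

\begin{proposition}\label{prop:shift}
Along a choreography, all rows $\m^{s}=(m_{j+s})_j$ of the circulant matrix of the masses have the same field at every instant.
\end{proposition}

\begin{proof}
We have $\q_{j+s}(t-s)=\q_j(t)$ for all $j$. Hence the equation of body $i+s$ at time $t-s$ reads $\ddot\q_i(t)=\F_i(\m^s)$, with the field computed at $\q(t)$. The left side does not depend on $s$.
\end{proof}

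\subsection{Main results}

We consider three questions.
\begin{enumerate}
\item If the positions of a central configuration have a mirror symmetry, do the masses have it too?
\item In a central configuration of nested regular polygons or polyhedra, must the masses on each layer be equal?
\item Can a choreography have unequal masses?
\end{enumerate}

\begin{theorem}\label{thm:mirror}
Let the reflection $R$, with mirror $H$, be a symmetry of $\q$.
\begin{enumerate}
\item[(a)] If $\q$ is central for $\m$ with center $\c\in H$, then $R\m=\m$.
\item[(b)] As $\m$ runs over all masses for which $\q$ is central, with any center, the vectors $\m-R\m$ span a space of dimension at most one.
\item[(c)] If no body lies on $H$, then only $\mu=\0$ has zero field. In particular, $\lambda$ and $\c$ determine $\m$.
\end{enumerate}
\end{theorem}

The equilateral triangle shows that the hypothesis $\c\in H$ is needed in (a), and that the dimension in (b) can be one.

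Now let $G$ be a finite group of symmetries of $\q$ generated by reflections. Let $V_0$ be the subspace fixed by $G$, let $V=V_0^\perp$, and let $k=\dim V$.

\begin{proposition}\label{prop:group}
Let $\q$ be central for $\m$ with center $\c$.
\begin{enumerate}
\item[(a)] If $\c\in V_0$, then $\m$ is $G$-invariant.
\item[(b)] Suppose that $G$ is irreducible on $V$, that $k\ge2$, and that $\m$ is not $G$-invariant. Then there are vectors $\W_i\in V$, with $\W_{g(i)}=g\W_i$ for all $g\in G$, such that
\[ \mu^{\mathbf a}=(\mathbf a\cdot\W_1,\dots,\mathbf a\cdot\W_n) \]
has constant field $\mathbf a$ for every $\mathbf a\in V$. Moreover, every mirror of $G$ contains a body outside $V_0$.
\end{enumerate}
\end{proposition}

For the second question, fix an orthogonal splitting $\R^d=V\oplus V_0$ with $k=\dim V\ge2$. Let $\e_1,\dots,\e_p$ be the vertices of a convex regular $k$-dimensional polytope inscribed in the unit sphere of $V$. A \emph{nested configuration} consists of $L\ge1$ layers
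\[ \q_{(l,j)}=r_j\e_l+\z_j,\qquad l=1,\dots,p,\quad j=1,\dots,L, \]
together with any number of bodies in $V_0$. Here $r_j>0$, $\z_j\in V_0$, and the pairs $(r_j,\z_j)$ are distinct. For $d\le3$ these are the homothetic regular polygons in one plane or in parallel planes, and the homothetic Platonic solids, with possible extra bodies on the axis or at the center.

\begin{theorem}\label{thm:nested}
Consider a nested configuration whose polytope is not a simplex.
\begin{enumerate}
\item[(a)] If it is central, then the masses on each layer are equal.
\item[(b)] If it is central and no body lies in $V_0$, then the multiplier $\lambda$ determines the masses.
\item[(c)] If $V_0=\{\0\}$ and no body lies at the origin, then for all distinct radii and every $\lambda$ there is exactly one real mass vector for which it is central with multiplier $\lambda$.
\end{enumerate}
\end{theorem}

A single regular simplex is central for all positive masses, so simplices have to be excluded. Part (c) makes no claim about the signs of the masses.

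\begin{theorem}\label{thm:chor}
Suppose that, at one instant, the set of positions of a choreography is invariant under a reflection $R$. Let $\delta$ be the greatest common divisor of $n$ and the numbers $R(j)-j$. Then $m_{j+\delta}=m_j$ for all $j$. If no body lies on the mirror at that instant, then all masses are equal.
\end{theorem}

\begin{corollary}\label{cor:chor}
For every $n$, a choreography reversed by a reflection has equal masses.
\end{corollary}

\begin{remark}
The figure eight of Chenciner--Montgomery \cite{CM00} and the linear chains of G.~Yu \cite{Yu17} are reversed by a reflection. By the corollary, no choreography with unequal masses shares that symmetry, however far its masses and its curve may be from these examples.
\end{remark}

\section{proof of the main results}

All signs in this paper come from one quadratic form. Write the points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$, and let $R(x,y)=(-x,y)$. Given distinct points $\p_j=(x_j,y_j)$ with $x_j>0$ and real weights $w=(w_j)$, put
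\[ P_\b(w)=\sum_{i,j}w_iw_j\frac{x_i+x_j}{|\p_i-R\p_j|^{\b+2}}. \]
The sum includes the terms $i=j$. The following lemma is a form of reflection positivity; compare \cite{FL10}. We give a proof because we need the strict inequality for point masses.

\begin{lemma}\label{lem:pos}
If $\b\ge d-2$ and $w\ne\0$, then $P_\b(w)>0$.
\end{lemma}

\begin{proof}
The letter $C$ denotes positive constants that depend only on $\b$ and $d$. Let $\omega$ be the measure $\tau^{\b+1-d}d\tau$ on $(0,\infty)$ if $\b>d-2$, and the unit mass at $\tau=0$ if $\b=d-2$. For $u>0$ we have
\[ \int e^{-u\tau^2}d\omega(\tau)=Cu^{-(\b+2-d)/2},\qquad
\int_{\R^{d-1}}e^{\sqrt{-1}\,\xi\cdot y-u|\xi|^2}d\xi=Cu^{-(d-1)/2}e^{-|y|^2/4u}. \]
Put $\rho=\sqrt{|\xi|^2+\tau^2}$ and use the subordination formula
\[ e^{-x\rho}=\frac{x}{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-x^2/4u}e^{-u\rho^2}du,\qquad x>0. \]
Integrating it against $e^{\sqrt{-1}\,\xi\cdot y}d\xi\,d\omega$ gives
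\[ \iint e^{\sqrt{-1}\,\xi\cdot y-x\rho}d\xi\,d\omega
=Cx\int_0^\infty u^{-(\b+4)/2}e^{-(x^2+|y|^2)/4u}du
=\frac{Cx}{(x^2+|y|^2)^{(\b+2)/2}}. \]
The case $y=0$ shows that the integrals converge absolutely. Take $x=x_i+x_j$ and $y=y_i-y_j$, multiply by $w_iw_j$, and sum. We obtain
\begin{equation}\label{equ:square}
P_\b(w)=C\iint\Big|\sum_jw_je^{\sqrt{-1}\,\xi\cdot y_j-x_j\rho}\Big|^2d\xi\,d\omega(\tau).
\end{equation}

Suppose that $P_\b(w)=0$. Then, for some $\tau$, the sum in \eqref{equ:square} vanishes for all $\xi$. Let $x_*$ be the least $x_j$ with $w_j\ne0$. Multiplying the sum by $e^{x_*\rho}$, we see that
\[ \sum_{x_j=x_*}w_je^{\sqrt{-1}\,\xi\cdot y_j}\to0\qquad\text{as }|\xi|\to\infty. \]
The $y_j$ in this last sum are distinct. Hence the mean of its squared modulus over large balls tends to $\sum_{x_j=x_*}w_j^2>0$, a contradiction.
\end{proof}

We use the following \textbf{terminology}. If the reflection $R$ is a symmetry of $\q$, a vector $\mu$ is \emph{even} if $R\mu=\mu$ and \emph{odd} if $R\mu=-\mu$. An odd vector vanishes at the bodies on the mirror.

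\begin{lemma}\label{lem:force}
Let the reflection $R$, with mirror $H$, be a symmetry of $\q$. Let $\mu$ be even or odd, and let it vanish at the bodies on $H$. If every $\F_i(\mu)$ is parallel to $H$, then $\mu=\0$.
\end{lemma}

\begin{proof}
Choose coordinates as above, so that $H=\{x=0\}$, and let $\e$ be the unit vector of the $x$-axis. Write $R\mu=\epsilon\mu$ with $\epsilon=\pm1$, and let $I=\{i: x_i>0\}$. Consider
\[ 0=\sum_{i\in I}\mu_i\F_i(\mu)\cdot\e. \]
The terms that come from two bodies of $I$ cancel in pairs. The bodies on $H$ contribute nothing. The remaining bodies lie at the points $R\q_j$, $j\in I$, and carry the weights $\epsilon\mu_j$. Therefore
\[ 0=\epsilon\sum_{i,j\in I}\mu_i\mu_j\frac{(R\q_j-\q_i)\cdot\e}{|R\q_j-\q_i|^{\a+2}}=-\epsilon P_\a(\mu|_I). \]
By Lemma \ref{lem:pos}, $\mu$ vanishes on $I$, and hence everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mirror}}

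\begin{proof}
Let $\e$ be a unit normal of $H$, and let $\q$ be central for $\m$. By Proposition \ref{prop:cov}, the odd vector $\m-R\m$ has constant field
\[ \lambda(\c-R\c)=2\lambda(\c\cdot\e)\,\e. \]
If $\c\in H$, this field is zero, and Lemma \ref{lem:force} gives (a).

Consider the space of odd vectors whose field is a constant multiple of $\e$. It contains all the vectors $\m-R\m$. By Lemma \ref{lem:force}, the linear map that sends a vector of this space to that multiple is injective. This proves (b).

Finally, suppose that no body lies on $H$ and that $\mu$ has zero field. Then $\mu+R\mu$ and $\mu-R\mu$ have zero field. Lemma \ref{lem:force} applies to both, so $\mu=\0$. This proves (c).
\end{proof}

\subsection{Proof of Proposition \ref{prop:group}}

\begin{proof}
If $\c\in V_0$, then $\c$ lies on every mirror of $G$. By Theorem \ref{thm:mirror}(a), $\m$ is invariant under all reflections of $G$, and these generate $G$. This proves (a).

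For (b), let $\mathcal M$ be the space of vectors $\mu\in\R^n$ that satisfy $\sum_{g\in G}g\mu=\0$ and have a constant field belonging to $V$. By Proposition \ref{prop:cov}, $\mathcal M$ is $G$-invariant, and the linear map
\[ \Lambda:\mathcal M\to V, \]
which sends $\mu$ to its field, commutes with $G$.

The space $\mathcal M$ is not zero. Indeed, let $\bar\m$ and $\bar\c$ be the averages of $g\m$ and $g\c$ over $G$. Then $\bar\c$ is the projection of $\c$ on $V_0$, and \eqref{equ:cc} holds for $(\bar\m,\lambda,\bar\c)$. So $\m-\bar\m$ has constant field $\lambda(\c-\bar\c)\in V$, and it is a nonzero element of $\mathcal M$.

The map $\Lambda$ is injective. If $\Lambda\mu=\0$, then for each reflection $R\in G$ the odd vector $\mu-R\mu$ has zero field, so it vanishes by Lemma \ref{lem:force}. Thus $\mu$ is $G$-invariant. Its average is zero, so $\mu=\0$.

The image of $\Lambda$ is therefore a nonzero invariant subspace of $V$, which must be $V$ itself. Put $\mu^{\mathbf a}=\Lambda^{-1}\mathbf a$. Each component of $\mu^{\mathbf a}$ is linear in $\mathbf a$, so it equals $\mathbf a\cdot\W_i$ for a unique $\W_i\in V$. The identity $g\mu^{\mathbf a}=\mu^{g\mathbf a}$ gives $\W_{g(i)}=g\W_i$. In particular, $\W_i=\0$ whenever $\q_i\in V_0$.

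Suppose now that a mirror $H$ of $G$ contains no body outside $V_0$. Since $k\ge2$, there is a nonzero $\mathbf a\in V\cap H$. The vector $\mu^{\mathbf a}$ is even, it vanishes at the bodies on $H$, and its field is parallel to $H$. By Lemma \ref{lem:force} it is zero, although its field is $\mathbf a\ne\0$. This contradiction finishes the proof.
\end{proof}

\begin{remark}
For a regular polygon, $G$ is dihedral and the vectors $\mu^{\mathbf a}$ are the Fourier modes $\pm1$ of the circulant system. Proposition \ref{prop:group} excludes all the other nonconstant modes at once, for any number of layers.
\end{remark}

\subsection{Proof of Theorem \ref{thm:nested}}

\begin{proof}
Let $G$ be the symmetry group of the polytope, acting trivially on $V_0$. We use the following standard facts \cite{Cox73}. The group $G$ is generated by reflections, is irreducible on $V$, and is transitive on the vertices. The only vectors of $V$ fixed by the stabilizer of $\e_l$ are the multiples of $\e_l$.

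Put $t_l=\e_l\cdot\e_1$. The vector $\sum_l\e_l$ is fixed by $G$, so it is zero. The symmetric operator $\sum_l\e_l\otimes\e_l$ on $V$ commutes with $G$ and has trace $p$, so it is $p/k$ times the identity. Hence $\sum_lt_l=0$ and $\sum_lt_l^2=p/k$. Since $t_1=1$, it follows that
\begin{equation}\label{equ:design}
\sum_{l=2}^p(1-t_l)(1+kt_l)=p+(k-1)\sum_{l=1}^pt_l-k\sum_{l=1}^pt_l^2=0.
\end{equation}

Part 1. The interaction of two rays. Fix a nonzero $w\in\R^L$. For $-1\le t<1$, define
\[ D_{ij}(t)=r_i^2+r_j^2-2t\,r_ir_j+|\z_i-\z_j|^2,\qquad
h(t)=\frac12\sum_{i,j=1}^Lw_iw_j\frac{r_i+r_j}{D_{ij}(t)^{(\a+2)/2}}. \]
We claim that
\begin{equation}\label{equ:mono}
h(t)>0\quad\text{and}\quad h'(t)>0,\qquad -1\le t<1.
\end{equation}
Choose unit vectors $\mathbf u,\mathbf u'\in V$ with $\mathbf u\cdot\mathbf u'=t$, and let $R$ be the reflection that exchanges them. The points $\p_j=r_j\mathbf u+\z_j$ are distinct. They lie on one side of the mirror, at the heights $x_j=\kappa r_j$, where $\kappa=\sqrt{(1-t)/2}$. Also $|\p_i-R\p_j|^2=D_{ij}(t)$. Thus
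\[ h(t)=\frac{1}{2\kappa}P_\a(w). \]
Differentiation raises the exponent by two and multiplies each weight by its radius:
\[ h'(t)=\frac{\a+2}{2}\sum_{i,j}(w_ir_i)(w_jr_j)\frac{r_i+r_j}{D_{ij}(t)^{(\a+4)/2}}
=\frac{\a+2}{2\kappa}P_{\a+2}(w_1r_1,\dots,w_Lr_L). \]
Both inequalities in \eqref{equ:mono} now follow from Lemma \ref{lem:pos}.

Next, let $s_1,\dots,s_p$ be real numbers. Let $\mu$ take the value $s_lw_j$ at $\q_{(l,j)}$ and the value zero at the bodies in $V_0$. Then
\begin{equation}\label{equ:ray}
\sum_{i=1}^Lw_i\F_{(1,i)}(\mu)=\sum_{l=2}^ps_l\,h(t_l)\,(\e_l-\e_1).
\end{equation}
Indeed, the contributions of the bodies with $l=1$ cancel in pairs. The bodies with a given $l\ge2$ contribute
\[ s_l\sum_{i,j}w_iw_j\frac{r_j\e_l-r_i\e_1+\z_j-\z_i}{D_{ij}(t_l)^{(\a+2)/2}}. \]
Averaging this with the expression obtained by exchanging $i$ and $j$ gives $s_lh(t_l)(\e_l-\e_1)$.

Part 2. Equality of the masses. Suppose that the configuration is central for masses that are not $G$-invariant, and take the vectors $\W_i$ of Proposition \ref{prop:group}(b). Each $\W_i$ is fixed by the stabilizer of $\q_i$. Hence $\W_i=\0$ at the bodies in $V_0$, and $\W_{(l,j)}=w_j\e_l$ for some $w\in\R^L$. We have $w\ne\0$, because the field of $\mu^{\mathbf a}$ is nonzero for $\mathbf a\neq\0$.

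Put $\sigma=\sum_iw_i$, and apply \eqref{equ:ray} to $\mu^{\mathbf a}$, for which $s_l=\mathbf a\cdot\e_l$. This gives
\[ \sum_{l=2}^ph(t_l)\,(\mathbf a\cdot\e_l)\,(\e_l-\e_1)=\sigma\mathbf a\qquad\text{for all }\mathbf a\in V. \]
This is an identity between linear maps of $V$. We take its trace, and we also evaluate it at $\mathbf a=\e_1$ and take the scalar product with $\e_1$. The results are
\[ \sum_{l=2}^ph(t_l)(1-t_l)=k\sigma,\qquad -\sum_{l=2}^ph(t_l)\,t_l(1-t_l)=\sigma. \]
Eliminating $\sigma$, we find
\[ \sum_{l=2}^ph(t_l)(1-t_l)(1+kt_l)=0. \]
Subtract $h(-1/k)$ times \eqref{equ:design}:
\[ \sum_{l=2}^p(1-t_l)(1+kt_l)\big[h(t_l)-h(-1/k)\big]=0. \]
By \eqref{equ:mono}, $h$ is strictly increasing. So every term is nonnegative, and a term vanishes only if $t_l=-1/k$. Hence $t_l=-1/k$ for all $l\ge2$. Now $\sum_lt_l=0$ gives $p=k+1$, so the polytope is a simplex. This contradicts the hypothesis and proves (a).

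Part 3. Uniqueness and existence. Suppose that no body lies in $V_0$. Let $\mu$ take the value $w_j$ on the $j$-th layer, with $w\ne\0$. By \eqref{equ:ray} with all $s_l=1$, and by \eqref{equ:mono},
\begin{equation}\label{equ:inv}
\sum_{i=1}^Lw_i\F_{(1,i)}(\mu)\cdot\e_1=-\sum_{l=2}^ph(t_l)(1-t_l)<0.
\end{equation}

Consider two mass vectors for which the configuration is central with the same $\lambda$. By (a), their difference is $G$-invariant, and it has a constant field. By Proposition \ref{prop:cov}, this field lies in $V_0$, so it is orthogonal to $\e_1$. Then \eqref{equ:inv} forces the difference to be zero. This proves (b).

Now let $V_0=\{\0\}$. For a $G$-invariant $\mu$, the vector $\F_{(l,i)}(\mu)$ is fixed by the stabilizer of $\e_l$. So it equals $(Aw)_i\e_l$, where $A$ is an $L\times L$ matrix that does not depend on $l$. By \eqref{equ:inv}, $w\cdot Aw<0$ for $w\ne\0$, so $A$ is invertible. The solution of $Aw=-\lambda(r_1,\dots,r_L)$ gives masses that satisfy \eqref{equ:cc} with $\c=\0$. They are unique by (b). This proves (c).
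\end{proof}

\begin{remark}
Two natural families are not covered by Theorem \ref{thm:nested}: nested simplices, and concentric regular $p$-gons some of which are turned through the angle $\pi/p$. For both, Proposition \ref{prop:group}(a) gives equal masses on each layer, for any number of layers, as soon as the center of mass lies in $V_0$. We do not know whether this hypothesis can be dropped for three or more layers.
\end{remark}

\subsection{The masses of choreographies}

\begin{proof}[Proof of Theorem \ref{thm:chor}]
We work at the given instant. Let $\bar\m$ be the average of the vectors $\m^s$. All its entries are equal, so $R\bar\m=\bar\m$. By Proposition \ref{prop:shift}, each $\m^s-\bar\m$ has zero field. By Proposition \ref{prop:cov}, so does the odd vector
\[ (\m^s-\bar\m)-R(\m^s-\bar\m)=\m^s-R\m^s. \]
Lemma \ref{lem:force} shows that this vector is zero. In other words,
\[ m_{j+s}=m_{R(j)+s}\qquad\text{for all }j\text{ and }s. \]
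Thus each number $R(j)-j$ is a period of the sequence of masses. So is $n$, and hence so is $\delta$.

If no body lies on the mirror, then Theorem \ref{thm:mirror}(c) gives $\m-\bar\m=\0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chor}]
At the instant $t=t_0+\frac12$ we have
\[ R\q_j=R\gamma(t_0+\tfrac12+j)=\gamma(t_0-\tfrac12-j)=\q_{-1-j}. \]
So $R$ permutes the positions, and $R(0)-0\equiv-1$ modulo $n$. Hence $\delta=1$ in Theorem \ref{thm:chor}.
\end{proof}

\begin{remark}
Theorem \ref{thm:chor} uses only the positions at one instant. For example, let $n$ be prime. Then the masses are equal as soon as the bodies pass once through a configuration that has a mirror symmetry and is not contained in the mirror. The theorem also holds for choreographies in a uniformly rotating frame. These satisfy $\q_{j+1}(t)=Q\q_j(t+1)$ for a fixed orthogonal map $Q$, and Proposition \ref{prop:shift} follows by applying powers of $Q$ to the equations of motion.
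\end{remark}

\begin{remark}
Chenciner \cite{Che03} calls a motion \emph{perverse} if it solves the equations for two different mass vectors. By Theorem \ref{thm:mirror}(c), a perverse motion never passes through a configuration with a mirror symmetry whose mirror is free of bodies. The examples of \cite{Che03} and those of Shibayama \cite{Shi26} are consistent with this, since they have a body at the center.
\end{remark}

\end{document}
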